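# A short proof of the universal property of the Delannoy categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier, Harman and Snowden proved that tensor functors out of the $i$th Delannoy category correspond to Delannic algebras of type $i$. We give a short, direct proof. The functor is defined by an explicit formula on integral kernels, and checking that it respects composition reduces to integrating three functions: $1$, $[y=x]$ and $[y<x]$. The same formula proves their general mapping property for oligomorphic tensor categories.

## 1. Introduction

Fix a field $k$. A *tensor category* is an additive $k$-linear symmetric monoidal category, and a *tensor functor* is a $k$-linear symmetric monoidal functor. Throughout, $\mathcal T$ is an arbitrary Karoubian tensor category with unit $\mathbf 1$. Algebras are commutative, associative and unital. For an algebra $A$ in $\mathcal T$, the set $\Gamma(A)=\operatorname{Hom}(\mathbf 1,A)$ is an ordinary commutative $k$-algebra.

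### The theorems

Harman and Snowden [HS] attach a tensor category $\operatorname{Perm}(G,\mu)$ to a pro-oligomorphic group $G$ with a measure $\mu$. The group $\mathbb G=\operatorname{Aut}(\mathbf R,<)$ has exactly four measures $\mu_1,\dots,\mu_4$, with the following values.

| $i$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $d_i=\mu_i(\mathbf R)$ | $-1$ | $0$ | $0$ | $1$ |
| $\ell_i=\mu_i((-\infty,x))$ | $-1$ | $-1$ | $0$ | $0$ |
| $r_i=\mu_i((x,\infty))$ | $-1$ | $0$ | $-1$ | $0$ |

The $i$th *Delannoy category* $\mathfrak C_i$ is the Karoubi envelope of $\operatorname{Perm}(\mathbb G,\mu_i)$.

An étale algebra $A$ has a trace $\varepsilon\colon A\to\mathbf 1$ and a diagonal idempotent $\sigma\in\Gamma(A\otimes A)$; see §2. For $u\in\Gamma(A\otimes A)$ and $p\ne q$, let $u_{pq}\in\Gamma(A^{\otimes n})$ denote $u$ placed in factors $p$ and $q$, with $1$ in the other factors.

**Definition.** An *ordered étale algebra* is an étale algebra $A$ with an element $\tau\in\Gamma(A\otimes A)$ such that:

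- **(O1)** $\tau_{12},\sigma,\tau_{21}$ are orthogonal idempotents with sum $1$;
- **(O2)** $\tau_{12}\tau_{23}\tau_{13}=\tau_{12}\tau_{23}$.

It is *Delannic of type $i$* if
$$\varepsilon(1)=d_i,\qquad(\varepsilon\otimes\mathrm{id})\tau=\ell_i\cdot1,\qquad(\mathrm{id}\otimes\varepsilon)\tau=r_i\cdot 1.\tag{D}$$
An isomorphism of ordered étale algebras is an algebra isomorphism preserving $\tau$.

These are Definitions 7.3 and 7.9 of [CHS], written out. There, (D) is expressed by evaluating at the unit the adjoints of $\mathbf 1\to A$ and of the two maps $A\to\tau(A\otimes A)$. This gives exactly the three traces in (D). As in [CHS], the types are numbered so that the basic algebra $\mathcal C(\mathbf R)\in\mathfrak C_i$ has type $i$, and the zero algebra has types 2 and 3.

**Theorem 1** ([CHS, Theorem 7.13]). *For $i=1,2,3,4$, the functor $\Phi\mapsto\Phi(\mathcal C(\mathbf R))$ is an equivalence from the category $\operatorname{Fun}^\otimes(\mathfrak C_i,\mathcal T)$ of tensor functors and monoidal natural transformations to the groupoid of Delannic algebras of type $i$ in $\mathcal T$.*

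For general $(G,\mu)$, consider a contravariant functor $\Psi\colon X\mapsto A_X$ from $G$-sets to étale algebras in $\mathcal T$. For $f\colon Y\to X$, write $f^\sharp\colon A_X\to A_Y$ for $\Psi(f)$, and write $f_\sharp$ for its adjoint with respect to the trace forms. Call $\Psi$:

- *additive* if it takes finite disjoint unions to products;
- *left exact* if it takes finite limits to colimits;
- *compatible with $\mu$* if $f_\sharp(1)=\mu(f)\cdot1$ whenever $X$ is transitive. This equation is vacuous when $A_X=0$.

**Theorem 2** ([CHS, Theorem 4.2]). *The functor $\Phi\mapsto\Phi(\mathcal C(-))$ is an equivalence from $\operatorname{Fun}^\otimes(\operatorname{Perm}(G,\mu),\mathcal T)$ to the groupoid of additive, left exact functors $\Psi$ compatible with $\mu$.*

### Previous work

The only earlier proof of Theorem 1 for all four measures that I know is the original one in [CHS]. It has five ingredients:

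1. Modules over étale algebras, base change for relative traces, and lextensivity of the opposite of the category of étale algebras (§3 there).
2. Theorem 2, deduced from a mapping property for "balanced functors" in [HS, §9].
3. Ordered objects in lextensive categories, and a universal property for the category of $\mathbb G$-sets (§§6.1–6.6).
4. The theory of $\Theta$-generators, which reduces compatibility with $\mu_i$ to three conditions when $\Psi$ is faithful (§§2.5, 4.3, 7.1).
5. A classification of finite-like ordered objects, for the non-faithful case (§6.9 and Proposition 7.11).

Earlier, Kriz [K, Theorem 4.9] gave a different universal property of $\mathfrak C_1$. Décoppet and Snyder [DS, Theorem 1.17] showed that her algebras correspond to Delannic algebras of type 1, which gives a second route to the case $i=1$. They also construct planar analogues of all four categories. A diagrammatic treatment of $\mathfrak C_1$ by Khovanov and Snyder is announced in [CHS] and [DS].

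### What is new

The statements are those of [CHS]; the contribution is the proof. Our proof of Theorem 1 uses none of the five ingredients above, and it treats all four measures and all algebras at once. It has three steps.

- A tensor functor amounts to a family of ring homomorphisms on invariant functions that respects variables, equality and integration (Proposition 4).
- Axioms (O1) and (O2) produce these homomorphisms (Lemma 5).
- Invariant functions of $x_1,\dots,x_n,y$ are generated, as a module over invariant functions of $x_1,\dots,x_n$, by $1$, $[y=x_p]$ and $[y<x_p]$. So only these have to be integrated (Lemma 6).

Theorem 2 is a separate application of the first step. No result of [CHS] is used. From [HS] we take only the construction of the categories and the lists of measures and transitive sets for $\mathbb G$.

Several ideas are borrowed. Encoding an order by $\tau$ is due to [CHS], and Lemma 5 is a ring-theoretic counterpart of the decomposition in [CHS, §6.3]. Recovering a rigid category from invariant tensors and their contractions is standard; compare wheeled PROPs [DM] and Kriz's T-algebras. Lemma 6 is a linear form of quantifier elimination for dense linear orders.

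## 2. Preliminaries

We suppress associativity and unit constraints. Formulas involving "elements" $a,b,c$ of an algebra in $\mathcal T$ stand, as usual, for identities of morphisms.

### Étale algebras

A dualizable algebra $A$ has a trace $\varepsilon\colon A\to\mathbf 1$, which sends $a$ to the trace of multiplication by $a$. The algebra is *étale* if the *trace form* $\varepsilon(ab)$ is perfect.

The formal properties of categorical traces give $\varepsilon_{A\otimes B}=\varepsilon_A\otimes\varepsilon_B$ and $\varepsilon_{A\times B}=(\varepsilon_A,\varepsilon_B)$. They also show that algebra isomorphisms and tensor functors preserve $\varepsilon$. Hence étale algebras are stable under tensor products, finite products and tensor functors.

Let $A$ be étale, with multiplication $m$. Let $\sigma\in\Gamma(A\otimes A)$ be the copairing of the trace form. It is characterized by either of the equivalent identities
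$$(\mathrm{id}\otimes\varepsilon)\big(\sigma\cdot(1\otimes b)\big)=b,\qquad(\varepsilon\otimes\varepsilon)\big(\sigma\cdot(a\otimes b)\big)=\varepsilon(ab).\tag{1}$$
Since the trace form is symmetric, so is $\sigma$. The following standard fact identifies $\sigma$ with the idempotent used in [CHS].

**Lemma 3.** *The element $\sigma$ is idempotent. It is the unique element satisfying $(a\otimes1)\sigma=(1\otimes a)\sigma$ and $m(\sigma)=1$.*

*Proof.* By (1), both $(a\otimes1)\sigma$ and $(1\otimes a)\sigma$ pair with $b\otimes c$ to give $\varepsilon(abc)$, so they are equal. Computing the trace of multiplication by $a$ using the duality $(\varepsilon m,\sigma)$ gives $\varepsilon(a)=\varepsilon(a\cdot m(\sigma))$. Hence $m(\sigma)=1$.

If $\sigma'$ also has both properties, then $\sigma'\sigma=(m(\sigma')\otimes1)\sigma=\sigma$, and likewise $\sigma\sigma'=\sigma'$. This proves uniqueness and idempotence. ∎

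### The category $\operatorname{Perm}(G,\mu)$

We recall the construction from [HS, §§3, 7, 8]; see [HSS, §2] for a summary.

A topological group $G$ is *pro-oligomorphic* if it is Hausdorff, its open subgroups form a neighbourhood basis of $1$, and $U\backslash G/V$ is finite for all open subgroups $U,V$. By a *$G$-set* we mean one with open stabilizers and finitely many orbits. These are closed under finite products.

Let $F(X)$ be the $k$-algebra of $G$-invariant functions $X\to k$. The indicator functions $1_O$ of the orbits form a basis. We write $[P]$ for the indicator function of a condition $P$.

A measure assigns to each map $f\colon Y\to X$ with $X$ transitive a scalar $\mu(f)$, the measure of a fibre. For any map $f\colon Y\to X$ it gives an integration along the fibres,
$$f_*\colon F(Y)\to F(X),\qquad f_*1_O=\mu\big(O\to f(O)\big)\,1_{f(O)}.$$
For a projection we write $\int dy$. The axioms of a measure ensure that integration is computed fibre by fibre, that it satisfies Fubini's theorem, and that a point has measure $1$.

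The category $\mathcal P=\operatorname{Perm}(G,\mu)$ has an object $\mathcal C(X)$ for each $G$-set $X$. Direct sums are given by disjoint unions, and tensor products by cartesian products. A morphism $\mathcal C(Y)\to\mathcal C(X)$ is a *kernel* $K\in F(X\times Y)$. The identity is $[x=y]$, and
$$(K\circ L)(x,z)=\int K(x,y)L(y,z)\,dy,\qquad(K\otimes K')(x,x',y,y')=K(x,y)K'(x',y').\tag{2}$$
A map $f\colon Y\to X$ gives a pullback $f^*\colon\mathcal C(X)\to\mathcal C(Y)$, with kernel $[f(y)=x]$. The symmetry of $\mathcal P$ is pullback along the swap.

Pullback along the diagonal $\Delta$ makes $\mathcal C(X)$ an algebra, with $\Gamma(\mathcal C(X))=F(X)$. The object $\mathcal C(X)$ is self-dual, with evaluation and coevaluation both $[x=y]$. Its trace therefore has kernel $\int[y=x]\,dy=1$. Thus $\varepsilon$ is integration, and $\mathcal C(X)$ is étale with $\sigma=[x=y]$.

For $G=\mathbb G$, two points of $\mathbf R^n$ lie in the same orbit exactly when their coordinates are in the same relative order. Every transitive $\mathbb G$-set is isomorphic to an orbit in some $\mathbf R^n$ [HS, §16]. The order on $\mathcal C(\mathbf R)$ is $\tau=[x_1<x_2]$.

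## 3. Tensor functors from kernels

Fix a collection $\mathcal X$ of $G$-sets such that every transitive $G$-set is isomorphic to an orbit in a finite product of members of $\mathcal X$. For Theorem 1 we take $\mathcal X=\{\mathbf R\}$. For Theorem 2 we take all $G$-sets.

For a word $w=X_1\cdots X_n$ in $\mathcal X$, with $n\ge0$, put $X_w=X_1\times\dots\times X_n$ and $F_w=F(X_w)$. Given algebras $A_X$ for $X\in\mathcal X$, put $A_w=A_{X_1}\otimes\dots\otimes A_{X_n}$.

A *realization* in $\mathcal T$ consists of étale algebras $A_X$, for $X\in\mathcal X$, and $k$-algebra homomorphisms $\rho\colon F_w\to\Gamma(A_w)$, for all words $w$, such that:

- **(R1)** $\rho$ turns permuting variables into permuting tensor factors, and adding an unused variable into inserting a factor $1$;
- **(R2)** $\rho[x=y]=\sigma$ for each word $XX$;
- **(R3)** $\rho\big(\int\varphi\,dy\big)=(\mathrm{id}\otimes\varepsilon)\rho(\varphi)$, where $y$ is the last variable.

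An isomorphism of realizations is a family of algebra isomorphisms $\theta_X\colon A_X\to A'_X$ whose tensor products $\theta_w$ carry $\rho$ to $\rho'$.

The algebras $\mathcal C(X)$, with $\rho=\mathrm{id}$, form a realization in $\mathcal P$. So a tensor functor $\Phi\colon\mathcal P\to\mathcal T$ gives a realization in $\mathcal T$, with $A_X=\Phi(\mathcal C(X))$ and $\rho(\varphi)=\Phi(\varphi)$.

**Proposition 4.** *This is an equivalence from $\operatorname{Fun}^\otimes(\mathcal P,\mathcal T)$ to the groupoid of realizations. The same holds for the Karoubi envelope of $\mathcal P$.*

*Proof.* Let $\mathcal P_0$ be the category whose objects are words, with $\operatorname{Hom}(w,v)=F_{vw}$ and the operations (2). It embeds fully faithfully in $\mathcal P$ by $w\mapsto\mathcal C(X_w)$. Every object of $\mathcal P$ is a summand of a finite sum of objects in the image. Since $\mathcal T$ is additive and Karoubian, we may replace $\mathcal P$, or its Karoubi envelope, by $\mathcal P_0$.

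*Integral operators.* For étale algebras $B,C$ and $K\in\Gamma(B\otimes C)$, define
$$\operatorname{Op}(K)=(\mathrm{id}_B\otimes\varepsilon m)\circ(K\otimes\mathrm{id}_C)\colon C\to B.$$
For $L\in\Gamma(C\otimes D)$, $K'\in\Gamma(B'\otimes C')$ and any morphism $h\colon B\to B'$, we have
$$\operatorname{Op}(K)\circ\operatorname{Op}(L)=\operatorname{Op}\big((\mathrm{id}\otimes\varepsilon\otimes\mathrm{id})(K_{12}L_{23})\big),\tag{3}$$
$$\operatorname{Op}(K)\otimes\operatorname{Op}(K')=\operatorname{Op}(K_{13}K'_{24}),\tag{4}$$
$$\operatorname{Op}(\sigma)=\mathrm{id},\qquad h\circ\operatorname{Op}(K)=\operatorname{Op}\big((h\otimes\mathrm{id})K\big).\tag{5}$$
Indeed, $K_{12}L_{23}=(\mathrm{id}\otimes m\otimes\mathrm{id})(K\otimes L)$, so both sides of (3) equal $(\mathrm{id}\otimes\varepsilon m\otimes\varepsilon m)\circ(K\otimes L\otimes\mathrm{id})$. Formula (4) holds because the trace form of $C\otimes C'$ is the product of the two trace forms. The first formula in (5) is (1), and the second is immediate.

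*Essential surjectivity.* Given a realization, define
$$\Phi(w)=A_w,\qquad\Phi(K)=\operatorname{Op}(\rho(K)).\tag{6}$$
By (R1), (R3) and Fubini, $\rho$ commutes with integrating out any block of variables. It is also multiplicative. Comparing (2) with (3) and (4) therefore shows that $\Phi$ preserves composition and tensor products.

By (R2) and (5), $\Phi$ preserves the identities of one-letter words, and hence of all words. The kernel of a symmetry is obtained from that of an identity by permuting the output variables. So $\Phi$ preserves symmetries, by (R1) and (5). Thus $\Phi$ is a tensor functor.

On $\operatorname{Hom}(\varnothing,w)=F_w$ the functor $\Phi$ equals $\rho$. In particular, it sends the unit of $\mathcal C(X)$ to the unit of $A_X$. The multiplication of $\mathcal C(X)$ has kernel $[x=y][x=z]$, which $\rho$ sends to
$$\sigma_{12}\sigma_{13}=(m\otimes\mathrm{id}\otimes\mathrm{id})(\sigma_{13}\sigma_{24}).$$
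By (4) and (5), the corresponding operator is $m$. So $\Phi$ induces the given realization.

*Full faithfulness.* By (2), every morphism of $\mathcal P_0$ is $\operatorname{Op}$ of its own kernel. Tensor functors preserve $\operatorname{Op}$. Hence every tensor functor is given by (6) in terms of its realization, once $\Phi(w)$ is identified with $A_w$ by the monoidal structure.

An isomorphism of realizations preserves $m$, $\varepsilon$ and $\rho$. By (6), the maps $\theta_w$ therefore form a monoidal natural transformation.

Conversely, a monoidal natural transformation is determined by its components $\theta_X$. By naturality, they preserve units, multiplications and $\rho$. They also preserve the trace forms and their copairings, so each $\theta_X$ has its adjoint as a two-sided inverse. Thus they form an isomorphism of realizations. ∎

## 4. Proof of Theorem 1

Take $G=\mathbb G$, $\mu=\mu_i$ and $\mathcal X=\{\mathbf R\}$, and write $F_n=F(\mathbf R^n)$. The functions $[x_p<x_q]$ separate the finitely many orbits on $\mathbf R^n$, so they generate the algebra $F_n$.

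**Lemma 5.** *Let $(A,\tau)$ be an ordered étale algebra. There are unique $k$-algebra homomorphisms $\rho\colon F_n\to\Gamma(A^{\otimes n})$ with $\rho[x_p<x_q]=\tau_{pq}$ for all $p\neq q$. They satisfy (R1) and (R2).*

*Proof.* A *pattern* $c$ chooses, for each pair of indices $p<q$, one of the conditions $x_p<x_q$, $x_p=x_q$, $x_q<x_p$. Let $e_c$ be the product of the corresponding idempotents $\tau_{pq}$, $\sigma_{pq}$, $\tau_{qp}$. By (O1), the $e_c$ are orthogonal idempotents with sum $1$. The orbits on $\mathbf R^n$ are the solution sets of the satisfiable patterns.

We claim that $e_c=0$ if $c$ is not satisfiable. In that case the relation $\le$ prescribed by $c$ is not transitive. So $c$ prescribes
$$x_p\le x_q\le x_s<x_p$$
for three distinct indices $p,q,s$. If the first two inequalities are strict, then $e_c$ is a multiple of $\tau_{ps}$, by (O2). If one of them is an equality, Lemma 3 lets us substitute it into the other, so $e_c$ is a multiple of $\tau_{ps}$ or of $\sigma_{ps}$. For example, $\sigma_{pq}\tau_{qs}=\sigma_{pq}\tau_{ps}$. In every case $e_c=e_c\tau_{sp}=0$, by (O1).

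Hence $1_c\mapsto e_c$, for satisfiable $c$, defines a unital algebra homomorphism $\rho$. It sends $[x_p<x_q]$ to $\sum_ce_c\tau_{pq}=\tau_{pq}$. Uniqueness and (R1) hold because these functions generate $F_n$. Finally, $\rho[x_1=x_2]=1-\tau_{12}-\tau_{21}=\sigma$, which is (R2). ∎

**Lemma 6.** *These homomorphisms satisfy (R3) if and only if $(A,\tau)$ is Delannic of type $i$.*

*Proof.* The equations (D) are (R3) for the functions $1\in F_1$ and $[y<x],[x<y]\in F_2$. So they are necessary.

Assume (D). Write the coordinates on $\mathbf R^{n+1}$ as $x_1,\dots,x_n,y$, and let $M\subseteq F_{n+1}$ be the subspace of functions satisfying (R3). A factor not involving the last variable can be pulled out of both $\int dy$ and $\mathrm{id}\otimes\varepsilon$. So $M$ is an $F_n$-submodule. It contains
$$1,\qquad[y=x_p],\qquad[y<x_p],$$
because, by (D) and (1), both sides of (R3) equal $d_i$, $1$ and $\ell_i$ respectively. Hence it also contains $[y\le x_p]$.

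Let $c$ be an orbit on $\mathbf R^n$, and let $x_{p_1}<\dots<x_{p_t}$ list the distinct coordinates on $c$. An orbit of $\mathbf R^{n+1}$ over $c$ is specified by the position of $y$ relative to these coordinates. Its indicator function is therefore $1_c$ times the difference of two consecutive terms of the sequence
$$0,\quad[y<x_{p_1}],\quad[y\le x_{p_1}],\quad\dots,\quad[y<x_{p_t}],\quad[y\le x_{p_t}],\quad1.$$
All these terms lie in $M$. Hence $M=F_{n+1}$. ∎

*Proof of Theorem 1.* Given a realization $(A,\rho)$, put $\tau=\rho[x_1<x_2]$. By (R1) and (R2), it satisfies (O1) and (O2), since $[x_1<x_2]$ does. By Lemmas 5 and 6, the map $(A,\rho)\mapsto(A,\tau)$ is a bijection from realizations to Delannic algebras of type $i$. The functions $[x_p<x_q]$ generate each $F_n$, so an algebra isomorphism preserves $\rho$ exactly when it preserves $\tau$. Now apply Proposition 4. ∎

## 5. Proof of Theorem 2

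Let $\mathcal X$ consist of all $G$-sets. Recall that the coproduct of commutative algebras is their tensor product.

**From $\Psi$ to $\Phi$.** Suppose that $\Psi$ is additive, is compatible with $\mu$, and takes finite products to tensor products. By additivity, $A_X=\prod_OA_O$, where $O$ runs over the orbits of $X$. Define an algebra homomorphism $\rho\colon F(X)\to\Gamma(A_X)$ by sending $1_O$ to the unit of the factor $A_O$. For every $f\colon Y\to X$ we have
$$\rho\circ f^*=f^\sharp\circ\rho,\qquad\rho\circ f_*=f_\sharp\circ\rho.\tag{7}$$
To see this, note that the factors $A_O$ are orthogonal for the trace form. So $f^\sharp$ and $f_\sharp$ are block matrices whose only nonzero blocks come from the restrictions $O\to f(O)$. We may thus assume that $X$ and $Y$ are transitive. Then (7) says that $f^\sharp(1)=1$ and $f_\sharp(1)=\mu(f)\cdot 1$, and both hold.

Identify $A_{X_w}$ with $A_w$ by means of the projections. We check that $\rho$ is a realization.

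- The first identity in (7), applied to permutations and projections, is (R1).
- For the diagonal we have $\Delta^\sharp=m$, so $\Delta_\sharp(1)=\sigma$ by (1). Since $\Delta_*1=[x=y]$, the second identity gives (R2).
- The adjoint of $a\mapsto a\otimes1$ is $\mathrm{id}\otimes\varepsilon$. So the second identity, applied to a projection, gives (R3).

Proposition 4 provides a tensor functor $\Phi$ with this realization. The kernel of $f^*$ is $(f\times\mathrm{id})^*1_\Delta$. By (5), (6) and (7),
$$\Phi(f^*)=\operatorname{Op}\big((f^\sharp\otimes\mathrm{id})\sigma\big)=f^\sharp.$$
Hence $\Phi(\mathcal C(-))\cong\Psi$.

**From $\Phi$ to $\Psi$.** The functor $\mathcal C(-)$ is additive and takes finite products to tensor products. It is compatible with $\mu$, because the adjoint of $f^*$ has the transposed kernel and so sends $1$ to $f_*1$. Any tensor functor $\Phi$ preserves these three properties, so $\Psi=\Phi(\mathcal C(-))$ has them. The map $\rho$ constructed above from this $\Psi$ is $\varphi\mapsto\Phi(\varphi)$, since the two agree on each $1_O$.

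For left exactness it remains to treat equalizers. For a $G$-subset $U\subseteq Z$, the algebra $A_U$ is the direct factor of $A_Z$ cut out by $\rho(1_U)$. So an algebra map out of $A_Z$ factors through $A_U$, necessarily uniquely, exactly when it sends $\rho(1_U)$ to $1$.

Let $E\subseteq Y$ be the equalizer of $f,g\colon Y\to X$. Then $1_E=(f,g)^*1_\Delta$. By (7), an algebra map $u\colon A_Y\to B$ factors through $A_E$ exactly when
$$u\circ(f,g)^\sharp\colon A_X\otimes A_X\to B,\qquad a\otimes b\mapsto uf^\sharp(a)\cdot ug^\sharp(b),$$
factors through $\Delta^\sharp=m$. This happens exactly when $uf^\sharp=ug^\sharp$. So $A_E$ is the coequalizer of $f^\sharp$ and $g^\sharp$, and $\Psi$ is left exact.

**Morphisms.** By Proposition 4, a monoidal natural transformation $\Phi\to\Phi'$ is determined by the algebra isomorphisms $\theta_X$, and these form a natural isomorphism $\Psi\to\Psi'$. Conversely, a natural isomorphism $\Psi\to\Psi'$ respects the decompositions $A_X=\prod A_O$ and the identifications $A_{X_w}=A_w$. It is therefore an isomorphism of realizations, and by Proposition 4 it comes from a monoidal natural transformation. ∎

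## References

[CHS] K. Coulembier, N. Harman, A. Snowden, *Universal properties of Delannoy categories*, arXiv:2510.10317.

[DM] H. Derksen, V. Makam, *Invariant theory and wheeled PROPs*, arXiv:1909.00443.

[DS] T. Décoppet, N. Snyder, *Planar Delannoy categories*, arXiv:2612.12652.

[HS] N. Harman, A. Snowden, *Oligomorphic groups and tensor categories*, arXiv:2204.04526. Section numbers follow the version cited in [CHS].

[HSS] N. Harman, A. Snowden, N. Snyder, *The Delannoy category*, Duke Math. J. **173** (2024), 3219–3291.

[K] S. Kriz, *Quantum Delannoy categories*, preprint, 2023. Theorem 4.9 is cited as described in [CHS] and [DS].
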